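\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,indentfirst}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\textbf{On sharp pointwise convergence for Schr\"odinger equations with H\"older continuous coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We solve Carleson's pointwise convergence problem, up to the endpoint, for the equation $i\partial_tu+\partial_x(a(x)\partial_xu)=0$ in $\R\times\R$ with $a\in C^{\sigma}$. Firstly, when $a$ is constant outside a compact set, the critical Sobolev exponent is $1/2$ for $\sigma\le 1/2$, $1-\sigma$ for $1/2\le\sigma\le3/4$, and $1/4$ for $\sigma\ge3/4$. Carleson's $H^{1/4}$ theorem itself holds for every $\sigma>3/4$, well below bounded variation. Secondly, when no decay is assumed at infinity, the critical exponent is $(2-\sigma)/3$ for $1/2\le\sigma\le5/4$, so that Carleson's theorem can fail for a coefficient with a bounded and continuous derivative. Thirdly, we find the critical exponent for every intermediate power decay of $a-1$.

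\tableofcontents

\section{Introduction}

Let $a$ be a bounded real function on $\R$ with $\inf a>0$, and let $L=-\partial_xa\partial_x$ be the self-adjoint operator given by the form $\int a|f'|^2dx$ on $H^1(\R)$. The Cauchy problem
\begin{equation}
\begin{cases}
i\partial_tu(x,t)+\partial_x\bigl(a(x)\partial_xu(x,t)\bigr)=0, & x\in\R,\ t>0,\\
u(x,0)=f(x)
\end{cases}
\end{equation}
has the solution $u=e^{-itL}f$. Carleson's problem asks for which $s$ one has
\begin{equation}\label{conv}
\lim_{t\to0^+}e^{-itL}f(x)=f(x)\quad\text{a.e. }x\in\R
\end{equation}
for all $f\in H^s(\R)$. By interpolation, $\|(1+L)^{s/2}f\|_{L^2}\sim\|f\|_{H^s}$ for $0\le s\le1$. Hence the Sobolev embedding gives \eqref{conv} for $s>1/2$, whatever the coefficient is.

When $a\equiv1$, the answer is $s\ge1/4$, by Carleson \cite{C} and Dahlberg--Kenig \cite{DK}. For the free equation in higher dimensions see \cite{B,DGL,DZ}, and \cite{OA} for the endpoint. On the line, the exponent $1/4$ persists for the harmonic oscillator \cite{LR} and for some other potentials \cite{Ch}.

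For rough $a$, the closest earlier work is that of Burq--Planchon \cite{BP}. They proved that if $a$ has bounded variation on $\R$, then the smoothing, Strichartz and maximal estimates hold with the same exponents as for $a\equiv1$. They deduce the maximal estimate from the smoothing effect, and this route is closed below $BV$. Indeed, Castro--Zuazua \cite{CZ} built coefficients, H\"older continuous of every order less than one, which trap waves near a point, and a related example in \cite{BP} has no smoothing effect and no nontrivial Strichartz estimate. As far as we know, the critical exponent in \eqref{conv} was not known for any H\"older class which is not contained in $BV$.

We treat two questions for such classes:

\textbf{(A)} maximal estimates and a.e. convergence;

\textbf{(B)} sharpness of the Sobolev exponent.

\noindent They are described in Subsections \ref{A} and \ref{B}. Subsection \ref{C} contains a reduction used in both proofs.

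\subsection{Convergence results for H\"older coefficients}\label{A}

For $0<\sigma<2$ and $\mu\ge0$, put
\[
\|g\|_{\sigma,\mu}:=\sup_{x\in\R}\,\langle x\rangle^{\mu}\|g\|_{C^\sigma([x,x+1])},
\]
where $C^\sigma$ is understood as the Lipschitz class when $\sigma=1$. Let $\mathcal A(\sigma,\mu)$ be the class of real functions $a$ with $\inf a>0$ and $\|a-1\|_{\sigma,\mu}<\infty$. Define
\begin{equation}\label{sc}
s(\sigma,\mu):=\max\Bigl\{\frac14,\ \frac12-\frac{(\sigma-\frac12)_+}{3-4\mu_*}\Bigr\},\qquad \mu_*:=\min\Bigl\{\mu,\frac12\Bigr\}.
\end{equation}
Thus $s(\sigma,\mu)>1/4$ exactly when $\sigma+\mu_*<5/4$.

\begin{theorem}\label{suff}
Let $a\in\mathcal A(\sigma,\mu)$ and let $I$ be a bounded interval. The maximal estimate
\begin{equation}\label{max}
\Bigl\|\sup_{0<t<1}|e^{-itL}f|\Bigr\|_{L^4(I)}\le C\|f\|_{H^s(\R)}
\end{equation}
is valid

(1) for every $s>s(\sigma,\mu)$;

(2) for $s=1/4$, provided that $\sigma+\mu_*>5/4$.

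\noindent In both cases \eqref{conv} holds for all $f\in H^s(\R)$.
\end{theorem}

It is enough to prove \eqref{max} for $s\le 1$ and $f\in H^1$, in which case the solution is continuous. By density, for $f\in H^s$ the solution then has a representative in $L^4_{loc}(\R;C[0,1])$, and \eqref{conv} holds for this representative.

Formula \eqref{sc} has the following origin. Let $\sigma>1/2$ and $\mu<1/2$, and consider frequencies of size $\lambda$. Within distance $\ell$ of the origin, the coefficient can reflect only a set of frequencies of measure about $\lambda^{2-2\sigma}\ell^{1-2\mu}$. We show that the spectral measure of this set obeys the same bound, and estimate its contribution by the Cauchy--Schwarz inequality. The remaining frequencies behave like free waves on each of $\lambda/\ell$ time intervals. The resulting bound
\[
\bigl(\lambda^{2-2\sigma}\ell^{1-2\mu}\bigr)^{1/2}+\lambda^{1/4}(\lambda/\ell)^{1/4}
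\]
is then optimized over $1\le\ell\lesssim\lambda$.

Several of the tools come from spectral theory. Exceptional energies were controlled by estimates of Menshov--Paley--Zygmund type in \cite{CK,R}, and by variation norms in \cite{OSTTW}. The principle that bounded transfer matrices give upper bounds for spectral measures is well known, see \cite{LS}.

\subsection{Sharpness of the Sobolev exponent}\label{B}

The class $\mathcal A(\sigma,\mu)$ contains $a\equiv1$, so $s\ge1/4$ is always necessary by \cite{DK}. The next theorem covers the remaining cases.

\begin{theorem}\label{nec}
Let $\sigma+\mu_*<5/4$. There are $a\in\mathcal A(\sigma,\mu)$, a function $f$ which belongs to $H^s(\R)$ for every $s<s(\sigma,\mu)$, and a sequence $t_n\to0^+$, such that
\[
\limsup_{n\to\infty}|e^{-it_nL}f(x)|=\infty
\]
on a set of positive measure. If $\sigma\le1/2$ or $\mu\ge1/2$, then $a$ can be taken equal to $1$ outside a compact set.
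\end{theorem}

In the two extreme cases the critical exponents are therefore as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cccc}
 & $\sigma\le\frac12$ & $\frac12\le\sigma\le\frac34$ & $\frac34\le\sigma\le\frac54$ & $\sigma\ge\frac54$\\ \hline
$a-1$ compactly supported & $\frac12$ & $1-\sigma$ & $\frac14$ & $\frac14$\\
no decay ($\mu=0$) & $\frac12$ & $\frac{2-\sigma}3$ & $\frac{2-\sigma}3$ & $\frac14$
\end{tabular}
\end{center}
We do not decide the endpoint $s=s(\sigma,\mu)$ when $\sigma+\mu_*\le5/4$, and we do not treat higher dimensions.

To prove Theorem \ref{nec} we trap many frequencies, chosen in advance so that the wave refocuses repeatedly at points which sweep out an interval. Resonant perturbations with prescribed eigenvalues go back to von Neumann--Wigner, Naboko \cite{N} and Simon \cite{S}; see also \cite{KR,K}. Here the sharp exponent requires $N$ resonant terms whose sum has size about $\sqrt N$ rather than $N$. We therefore give the terms random signs. A positive proportion of the solutions then decay by a small power of $\lambda$, and the others are discarded. A bounded number of repetitions gives any required power.

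\subsection{Reduction to a first order equation}\label{C}

Put
\[
y=\int_0^xa^{-1/2},\qquad p(y)=\tfrac14\log a(x).
\]
Then $dx=e^{2p}dy$ and $L=-e^{-2p}\partial_ye^{2p}\partial_y$. Conversely, a bounded continuous real function $p$ determines $a$. The change of variables is bi-Lipschitz, and $da/dx=4e^{2p}dp/dy$ when $\sigma>1$. Consequently $a\in\mathcal A(\sigma,\mu)$ if and only if $\|p\|_{\sigma,\mu}<\infty$, with corresponding bounds.

Suppose that $a$ is smooth and write $q=p'$, where primes denote derivatives in $y$. With a real solution of $L\psi=k^2\psi$, $k>0$, we associate
\[
z=e^{p}\bigl(\psi-i\psi'/k\bigr),\qquad w=e^{-iky}z.
\]
Thus $\psi=e^{-p}\Re z$, and the equation $\psi''=-2q\psi'-k^2\psi$ becomes
\begin{equation}\label{ode}
z'=ikz+q\bar z,\qquad\text{or equivalently}\qquad w'=qe^{-2iky}\,\bar w.
\end{equation}
We regard these as real linear systems on $\mathbb C=\R^2$.

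We also record a continuity property. If $a_n\to a$ uniformly, then the resolvent identity shows that $(1+L_n)^{-1}\to(1+L)^{-1}$ in norm. Hence
\begin{equation}\label{cont}
e^{-itL_n}f\to e^{-itL}f\quad\text{in }L^2\quad\text{for all }t\in\R,\ f\in L^2.
\end{equation}

\textbf{Conventions}: $A\lesssim B$ stands for $A\le CB$, where $C$ is independent of the frequency $\lambda$, the length $\ell$ and the initial datum, and $A\sim B$ stands for $A\lesssim B\lesssim A$. The symbol $o(1)$ refers to $\lambda\to\infty$. We write $\langle x\rangle=1+|x|$.

\section{Proof of Theorem \ref{suff}}

For $1<r<2$, a compact interval $J$ and a continuous scalar or matrix function $B$, set
\[
[B]_{r,J}:=\sup\Bigl(\sum_n\Bigl|\int_{I_n}B\Bigr|^r\Bigr)^{1/r},
\]
where the supremum is over finite families of non-overlapping intervals $I_n\subset J$. We always write $\varepsilon=1/r-1/2$. The next two lemmas are standard, and they are proved in the Appendix. The first is a consequence of Young's inequality \cite{Y}; compare \cite{Ly}.

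\begin{lemma}\label{young}
Let $B$ be a continuous $2\times2$ matrix function on $J=[y_1,y_2]$, and let $T'=BT$, $T(y_1)=\Id$. If $[B]_{r,J}$ is sufficiently small in terms of $r$, then
\[
\Bigl|T(y_2)-\Id-\int_JB\Bigr|\le C_r[B]_{r,J}^2 .
\]
\end{lemma}

\begin{lemma}\label{dyadic}
Let $B$ depend measurably on a parameter in a measure space $X$. Let $\mathfrak m$ be a finite measure on $J$ without atoms, $K\ge1$ and $\nu>\varepsilon$. Suppose that
\[
\Bigl\|\int_IB\Bigr\|_{L^2(X)}^2\le \mathfrak m(I)\min\{1,K|I|/|J|\}^{2\nu}
\]
for all intervals $I\subset J$. Then $\bigl\|[B]_{r,J}\bigr\|_{L^2(X)}^2\le C_{r,\nu}K^{2\varepsilon}\mathfrak m(J)$.
\end{lemma}

We begin with three reductions. The case $\sigma\le1/2$ is the Sobolev embedding, so let $\sigma>1/2$. We may assume $\mu<1/2$, because $\mathcal A(\sigma,\mu)$ decreases in $\mu$, the function $s(\sigma,\mu)$ is continuous, and the inequalities in (1) and (2) are strict. Finally, we may assume that $a$ is smooth, provided that our constants depend on $a$ only through a lower bound for $a$ and an upper bound for $\|a-1\|_{\sigma,\mu}$. Indeed, the mollifications of $a$ satisfy such bounds uniformly and converge uniformly to $a$. Then \eqref{cont} and Fatou's lemma give \eqref{max} for each finite set of times, with a uniform constant.

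Since $\mathcal A(\sigma,\mu)$ is translation invariant, it suffices to work on the interval $|y|\le1$. We fix $r$ with $0<\varepsilon<\sigma'-1/2$, where $\sigma'=\min\{\sigma,1\}$. Below, $\lambda$ is a large dyadic number.

\subsection{Estimates for the solutions and the spectral measure}

Let $g^\flat$ denote the convolution of $g$ with a standard mollifier of width $1/\lambda$. Define
\[
(q_1,q_2)=(q,0)\quad\text{if }\sigma\le1,\qquad (q_1,q_2)=\bigl(q-q^\flat,\ \lambda^{-1}(q^\flat)'\bigr)\quad\text{if }\sigma>1,
\]
and
\[
V_k(J):=[q_1e^{-2iky}]_{r,J}+[q_2e^{-2iky}]_{r,J}.
\]

\begin{lemma}\label{V}
(1) If $|J|\ge1$, then
\[
\int_{\lambda/2}^{4\lambda}V_k(J)^2dk\lesssim(\lambda|J|)^{2\varepsilon}\lambda^{2-2\sigma}\int_J\langle y\rangle^{-2\mu}dy .
\]
If $|J|\lesssim1/\lambda$ and $k\sim\lambda$, then $V_k(J)\lesssim\lambda^{-\sigma}$.

(2) For all $k,k'$ we have $V_{k'}(J)\le(1+2|k-k'||J|)V_k(J)$.

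(3) There is $\delta\in(0,1)$ with the following property. If $k\in[\lambda,2\lambda]$, $|J|\le\delta\lambda$ and $V_k(J)\le\delta$, then every solution of \eqref{ode} satisfies
\[
|w(y)-w(\tilde y)|\le C\Bigl(V_k(J)+\frac{1+|J|}{\lambda}\Bigr)|w(\tilde y)|\le\frac12|w(\tilde y)|,\qquad y,\tilde y\in J.
\]
\end{lemma}

\begin{proof}
\textbf{(1)} If $\sigma>1$, then
\begin{equation}\label{q12}
|q_1(y)|+|q_2(y)|\lesssim\lambda^{1-\sigma}\langle y\rangle^{-\mu}.
\end{equation}
For every $\sigma$, whenever $|I|\lesssim1/\lambda$ and $k\sim\lambda$, we have
\begin{equation}\label{short}
\Bigl|\int_Iq_ne^{-2iky}dy\Bigr|\lesssim\lambda^{-\sigma}(\lambda|I|)^{\sigma'}\sup_I\langle y\rangle^{-\mu},\qquad n=1,2.
\end{equation}
This follows from \eqref{q12} if $\sigma>1$. If $\sigma\le1$, we write $q=(p-p(y_I))'$ with $y_I\in I$ and integrate by parts. As $\sigma'r>1$, \eqref{short} gives the second assertion.

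Put $\mathfrak m(I)=\lambda^{2-2\sigma}\int_I\langle y\rangle^{-2\mu}dy$. We claim that
\begin{equation}\label{L2}
\int_{\lambda/2}^{4\lambda}\Bigl|\int_Iq_ne^{-2iky}dy\Bigr|^2dk\lesssim\mathfrak m(I)\min\{1,\lambda|I|\}^{2\sigma'-1}.
\end{equation}
For $|I|\le1/\lambda$ this follows from \eqref{short}. Let $|I|\ge1/\lambda$. If $\sigma>1$, we use \eqref{q12} and Plancherel's theorem. If $\sigma\le1$, we write
\[
\int_Iqe^{-2iky}dy=\int_I\bigl((p^\flat)'+2ik(p-p^\flat)\bigr)e^{-2iky}dy+(p-p^\flat)e^{-2iky}\Big|_{\partial I},
\]
where $|(p^\flat)'|+\lambda|p-p^\flat|\lesssim\lambda^{1-\sigma}\langle y\rangle^{-\mu}$. Plancherel's theorem applies to the two terms in the integral. The boundary terms contribute $O(\lambda^{1-2\sigma}\sup_I\langle y\rangle^{-2\mu})$, which is $O(\mathfrak m(I))$ because $|I|\ge1/\lambda$. This proves \eqref{L2}. Now apply Lemma \ref{dyadic} with $K=\lambda|J|$ and $\nu=\sigma'-1/2$.

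\textbf{(2)} Integration by parts gives, for any continuous $g$ and $I\subset J$,
\[
\Bigl|\int_Ige^{2i(k-k')y}dy\Bigr|\le(1+2|k-k'||J|)\max_{I'\subset I}\Bigl|\int_{I'}g\Bigr|.
\]

\textbf{(3)} If $\sigma\le1$, this follows directly from Lemma \ref{young}. Let $\sigma>1$, and put
\[
\zeta=-\frac{q^\flat e^{-2iky}}{2ik},\qquad b=\Bigl(q_1+\frac{\lambda q_2}{2ik}\Bigr)e^{-2iky},
\]
so that $qe^{-2iky}=\zeta'+b$. The substitution $w=v+\zeta\bar v$ turns \eqref{ode} into
\[
v'+\zeta\,\overline{v'}=b\bar v+qe^{-2iky}\bar\zeta v .
\]
Since $|\zeta|\lesssim1/\lambda$ and $|q|+|b|\lesssim1$, we get $v'=b\bar v+Ev$ with a real linear map $E$ of norm $O(1/\lambda)$. The coefficient matrix $B$ of this system satisfies $[B]_{r,J}\lesssim V_k(J)+|J|/\lambda$. Lemma \ref{young} and the bound $|w-v|\lesssim|v|/\lambda$ complete the proof.
\end{proof}

We use the Weyl--Titchmarsh expansion, with the matrix spectral measure diagonalized \cite[Chapter 9]{T}. It provides a measure space $(\Omega,\rho)$ and a measurable family of nonzero real solutions of $L\psi_\omega=k^2\psi_\omega$, $k=k(\omega)\ge0$, such that
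\[
f\mapsto F(\omega)=\int f\psi_\omega\,dx
\]
extends to a unitary map from $L^2(\R)$ onto $L^2(\rho)$ which turns $L$ into multiplication by $k^2$. For $k>0$ we normalize the corresponding solutions of \eqref{ode} by $|z_\omega(0)|=1$.

\begin{lemma}\label{measure}
There are constants $0<c\le1/4$ and $C_0\ge1$ with the following property. Let $k_0\in[\lambda,2\lambda]$ and $J=[y_0-l,y_0+l]$, where $C_0/\lambda\le l\le\delta\lambda/2$. If $V_{k_0}(J)\le\delta$, then
\[
\int_{|k(\omega)-k_0|\le c/l}|z_\omega(y_0)|^2d\rho(\omega)\lesssim\frac1l .
\]
\end{lemma}

\begin{proof}
Let $|k(\omega)-k_0|\le c/l$, and put $\alpha=z_\omega(y_0)$. Let $z$ solve \eqref{ode} at the frequency $k_0$ with $z(y_0)=\alpha$. By Lemma \ref{V} (3), the propagator at $k_0$ has norm at most $3/2$ on $J$, and $|z|\ge|\alpha|/2$ there. Treating $i(k-k_0)z_\omega$ as a perturbation, we obtain from Duhamel's formula and Gronwall's inequality that $|z_\omega-z|\le Cc|\alpha|$ on $J$.

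Equation \eqref{ode} also gives $(\Im z^2)'=2k_0\Re z^2$. Hence
\[
\int_J(\Re z)^2dy=\frac12\int_J|z|^2dy+\frac12\int_J\Re z^2\,dy\ge\Bigl(\frac l4-\frac C\lambda\Bigr)|\alpha|^2 .
\]
For large $C_0$ and small $c$ it follows that
\begin{equation}\label{overlap}
\int_J\Re z_\omega\,\Re z\,dy\gtrsim l|\alpha|^2 .
\end{equation}

Let $\phi_1,\phi_2$ be the real solutions at $k_0$ whose associated functions $z_1,z_2$ equal $1$ and $i$ at $y_0$. Let $F_n$ be the transform of $\phi_n\mathbf 1_J$. Then $F_n(\omega)=\int_J\Re z_\omega\Re z_n\,dy$ and $\|F_n\|_{L^2(\rho)}^2\lesssim l$. Since $z=(\Re\alpha)z_1+(\Im\alpha)z_2$, \eqref{overlap} yields
\[
|F_1(\omega)|+|F_2(\omega)|\gtrsim l\,|z_\omega(y_0)|.
\]
It remains to square this inequality and integrate it in $\omega$.
\end{proof}

\subsection{The maximal estimate}

Let $P_\lambda$ be the spectral projection onto $\lambda\le\sqrt L<2\lambda$. Then
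\[
e^{-itL}P_\lambda f=e^{-p(y)}\int_{\lambda\le k<2\lambda}e^{-itk^2}\Re z_\omega(y)\,F(\omega)\,d\rho(\omega).
\]
Fix $1\le\ell\le\delta\lambda/4$, and put
\[
\mathcal B=\{k\in[\lambda,2\lambda):V_k([-\ell,\ell])>\delta\},\qquad\mathcal G=[\lambda,2\lambda)\setminus\mathcal B,
\]
\[
\Lambda=\lambda^{4\varepsilon+2-2\sigma}\ell^{1-2\mu}+1 .
\]

\textbf{Step 1. The frequencies in $\mathcal B$.} Fix $|y_0|\le1$ and $k\in\mathcal B$. By continuity there is $l=l(k)\le2\ell$ such that $V_k([y_0-l,y_0+l])=\delta$. Lemma \ref{V} (1) shows that $l\ge C_0/\lambda$. Put $I_k=[k-c/l,k+c/l]\subset[\lambda/2,4\lambda]$. By Lemma \ref{V} (2),
\[
V_{k'}([-3\ell,3\ell])\ge\delta/2\qquad\text{for all }k'\in I_k .
\]
By the Besicovitch covering lemma, countably many of the $I_k$, with bounded overlap, cover $\mathcal B$. We apply Lemma \ref{measure} to each of them, and then Lemma \ref{V} (1), to get
\[
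\int_{k\in\mathcal B}|z_\omega(y_0)|^2d\rho\lesssim\bigl|\{k'\in[\lambda/2,4\lambda]:V_{k'}([-3\ell,3\ell])\ge\delta/2\}\bigr|\lesssim\Lambda .
\]
By the Cauchy--Schwarz inequality, these frequencies contribute $O(\Lambda^{1/2}\|P_\lambda f\|_{L^2})$, uniformly in $t$ and $|y|\le1$.

\textbf{Step 2. The frequencies in $\mathcal G$.} Lemma \ref{measure} with $y_0=0$ and $l=\ell$ implies
\begin{equation}\label{good}
\rho\{\omega:k(\omega)\in\mathcal G\cap I\}\lesssim|I|\qquad\text{for all intervals with }|I|\ge1/\ell .
\end{equation}
For $k\in\mathcal G$ and $|y|\le1$, Lemma \ref{V} (3) gives
\[
|z_\omega(y)-e^{iky}z_\omega(0)|\lesssim V_k([-1,1])+\lambda^{-1}.
\]
By Lemma \ref{V} (2), the right hand side changes by at most a bounded factor when $k$ ranges over a unit interval. So \eqref{good} and Lemma \ref{V} (1) show that its square has integral $O(\Lambda)$ over $\{k\in\mathcal G\}$ with respect to $\rho$. Together with Step 1, this gives
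\begin{equation}\label{split}
e^{p(y)}e^{-itL}P_\lambda f=U_\lambda^+(y,t)+U_\lambda^-(y,t)+O\bigl(\Lambda^{1/2}\|P_\lambda f\|_{L^2}\bigr),\qquad|y|\le1,
\end{equation}
where
\[
U_\lambda^\pm(y,t)=\int_{k\in\mathcal G}e^{-itk^2\pm iky}F^\pm(\omega)\,d\rho(\omega),\qquad|F^\pm|=|F|/2 .
\]

\textbf{Step 3. Comparison with free waves.} Let $T=4\ell/(\delta\lambda)\le1$. If $k\in\mathcal G$ and $0\le k-\xi\le1/\ell$, then $T|k^2-\xi^2|\le16/\delta$. So on a time interval of length $T$, replacing $k$ by $\xi$ changes the phase by $O(1)$. We remove this error by a series expansion, a device used for maximal estimates along curves in \cite{LR} and \cite[Lemma 3.1]{LW}. Averaging over $\xi\in[k-1/\ell,k]$ and using Taylor's formula, we find that
\begin{equation}\label{series}
U_\lambda^\pm(y,t_0+t)=\sum_{m,n\ge0}\frac{(t/T)^my^n}{m!\,n!}\int_\R e^{-it\xi^2\pm i\xi y}g^\pm_{\lambda,m,n}(\xi)\,d\xi,
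\end{equation}
where
\[
g^\pm_{\lambda,m,n}(\xi)=\ell\int_{k\in\mathcal G,\ 0\le k-\xi\le1/\ell}\bigl(-iT(k^2-\xi^2)\bigr)^m\bigl(\pm i(k-\xi)\bigr)^ne^{-it_0k^2}F^\pm\,d\rho .
\]
These functions are supported in $[\lambda-1,2\lambda]$. By the Cauchy--Schwarz inequality, \eqref{good} and Fubini's theorem,
\begin{equation}\label{gmn}
\|g^\pm_{\lambda,m,n}\|_{L^2}\lesssim(16/\delta)^m\|P_\lambda f\|_{L^2}.
\end{equation}
We now apply the free maximal estimate \cite[Theorem 2.5]{KPV},
\begin{equation}\label{free}
\Bigl\|\sup_{t\in\R}\Bigl|\int_\R e^{-it\xi^2+i\xi y}g(\xi)d\xi\Bigr|\Bigr\|_{L^4_y(\R)}\lesssim\bigl\||\xi|^{1/4}g\bigr\|_{L^2}.
\end{equation}
It bounds the $L^4([-1,1])$ norm of $\sup_{t_0\le t\le t_0+T}|U_\lambda^\pm|$ by $C\lambda^{1/4}\|P_\lambda f\|_{L^2}$. Cover $[0,1]$ by $O(\lambda/\ell)$ such time intervals and add the fourth powers. With \eqref{split}, this gives
\begin{equation}\label{dyadicmax}
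\Bigl\|\sup_{0<t<1}|e^{-itL}P_\lambda f|\Bigr\|_{L^4(|y|\le1)}\lesssim\bigl(\lambda^{1/2}\ell^{-1/4}+\Lambda^{1/2}\bigr)\|P_\lambda f\|_{L^2}.
\end{equation}

\textbf{Step 4. Summation.} Frequencies below a fixed constant are handled by the embedding $H^1\subset L^\infty$.

\textbf{Case 1: $\sigma+\mu\le5/4$.} Put
\begin{equation}\label{beta}
\beta=\frac{4\sigma-2}{3-4\mu}\in(0,1],\qquad\text{so that}\qquad 1-\frac\beta2=2-2\sigma+\beta(1-2\mu)=2s(\sigma,\mu).
\end{equation}
With $\ell=\delta\lambda^\beta/4$, the constant in \eqref{dyadicmax} is $O(\lambda^{s(\sigma,\mu)+2\varepsilon})$. Since $\varepsilon$ can be arbitrarily small, summation over $\lambda$ proves (1).

\textbf{Case 2: $\sigma+\mu>5/4$.} Take $\ell=\delta\lambda/4$, so that $T=1$. For small $\varepsilon$ we have $\Lambda^{1/2}\lesssim\lambda^{1/4-\varepsilon}$, and the errors in \eqref{split} add up to $O(\|f\|_{H^{1/4}})$. For the main terms we take $t_0=0$ and sum \eqref{series} over $\lambda$ before applying \eqref{free}. The supports $[\lambda-1,2\lambda]$ have bounded overlap, so \eqref{gmn} gives
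\[
\Bigl\||\xi|^{1/4}\sum_\lambda g^\pm_{\lambda,m,n}\Bigr\|_{L^2}\lesssim(16/\delta)^m\Bigl(\sum_\lambda\lambda^{1/2}\|P_\lambda f\|_{L^2}^2\Bigr)^{1/2}\lesssim(16/\delta)^m\|f\|_{H^{1/4}} .
\]
This is summable against $1/(m!\,n!)$. We obtain (2), and hence also (1). \hfill$\Box$

\section{Proof of Theorem \ref{nec}}

\subsection{Simultaneous decay of many solutions}

\begin{lemma}\label{mirror}
Fix $0<\eta\le1/10$ and $0<\ell_0\le1$, and put $\kappa=\eta/20$. Let $\lambda$ be sufficiently large, $\ell_0\le\ell\le\lambda$ and $\Delta=\lambda^\eta/\ell$. Let $k_1<\dots<k_N$ be points of $[\lambda,2\lambda]$ with $k_{j+1}-k_j\ge\Delta$. Let $Y\in\R$, and prescribe nonzero complex numbers $w_1(Y),\dots,w_N(Y)$. Then there is a real function $p\in C_c^\infty((Y,Y+\ell))$ with
\begin{equation}\label{size}
\|p^{(m)}\|_{L^\infty}\lesssim\lambda^{m-1}(\log\lambda)^2\frac{\sqrt N}{\ell},\qquad m=0,1,2,
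\end{equation}
such that, for at least $N/4$ indices $j$, the solution $w_j$ of \eqref{ode} at the frequency $k_j$ satisfies
\begin{equation}\label{decay}
\sup_{[Y,Y+\ell]}|w_j|\le2|w_j(Y)|,\qquad|w_j(Y+\ell)|\le2\lambda^{-\kappa}|w_j(Y)| .
\end{equation}
The constants and the lower bound for $\lambda$ depend only on $\eta$ and $\ell_0$.
\end{lemma}

\begin{proof}
Note that $N\le\lambda^2$, $\Delta\le\lambda$ and $\lambda\ell\ge1$. We may assume that $w_j(Y)=e^{i\theta_j}$. Fix $0\le\varphi\in C_c^\infty((0,1))$ with integral $1$, and put
\[
\gamma(y)=\frac{\kappa\log\lambda}{\ell}\,\varphi\Bigl(\frac{y-Y}{\ell}\Bigr),\qquad\Gamma(y)=\int_Y^y\gamma,\qquad\Theta_n(y)=2k_ny+2\theta_n .
\]
Thus $e^\Gamma$ increases from $1$ to $\lambda^\kappa$. With independent symmetric signs $\xi_n=\pm1$, define
\[
p(y)=\gamma(y)\sum_{n=1}^N\xi_n\frac{\sin\Theta_n(y)}{k_n}.
\]
Apply Hoeffding's inequality at the points of a grid of mesh $\lambda^{-3}$, and the trivial derivative bound between these points. With probability $1-o(1)$, we get
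\[
\sup_{[Y,Y+\ell]}\Bigl|\sum_n\xi_nk_n^{m-1}e^{i\Theta_n}\Bigr|\lesssim\lambda^{m-1}\sqrt N\log\lambda,\qquad m=0,1,2,
\]
and this implies \eqref{size}.

Fix $j$ and write $w_j=e^{i\theta_j}v$. Then $v(Y)=1$ and $v'=qe^{-i\Theta_j}\bar v$, where
\begin{equation}\label{qsum}
q=\sum_{n}\xi_n\sum_\pm\Bigl(\gamma\pm\frac{\gamma'}{2ik_n}\Bigr)e^{\pm i\Theta_n}.
\end{equation}
Put $R=qe^{-i\Theta_j}-\xi_j\gamma$ and
\[
B=\begin{pmatrix}\Re R&e^{2\Gamma}\Im R\\ e^{-2\Gamma}\Im R&-\Re R\end{pmatrix}.
\]
On the event $\xi_j=-1$, the substitution $v=e^{-\Gamma}U_1+ie^{\Gamma}U_2$ with real $U_1,U_2$ gives
\begin{equation}\label{inter}
U'=BU,\qquad U(Y)=(1,0).
\end{equation}
We shall show that, with high probability, the propagator of $B$ is close to the identity.

Let $I\subset[Y,Y+\ell]$ be an interval and $m\in\{0,\pm2\}$. The amplitudes $(\gamma\pm\gamma'/(2ik_n))e^{m\Gamma}$ have supremum and total variation $O(A)$, where $A=\lambda^{3\kappa}/\ell$. For $n\ne j$ we have $|k_n\pm k_j|\ge|n-j|\Delta$. By \eqref{qsum} and integration by parts, the coefficient of $\xi_n$ in $\int_Ie^{m\Gamma}R$ is therefore
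\[
O\bigl(A\min\{|I|,(|n-j|\Delta)^{-1}\}\bigr).
\]
For $n=j$ two terms remain. One has frequency $-4k_j$. The other is $e^{m\Gamma}\gamma'/(2ik_j)$, whose integral over $I$ is $O(A|I|/(\lambda\ell))$. Both contribute $O(A\min\{|I|,\Delta^{-1}\})$. Orthogonality of the signs now gives
\begin{equation}\label{var}
\mathbb E\Bigl|\int_IB\Bigr|^2\lesssim A^2\sum_{n=1}^N\min\Bigl\{|I|,\frac1{n\Delta}\Bigr\}^2\lesssim A^2\min\Bigl\{\frac1{\Delta^2},\frac{|I|}{\Delta},N|I|^2\Bigr\}.
\end{equation}

Divide $[Y,Y+\ell]$ into $\lceil\lambda^\eta\rceil$ consecutive equal intervals $J_n$, so that $|J_n|\sim1/\Delta$. Choose $r$ with $\varepsilon=\kappa/4$, and put
\[
S_n=\int_{J_1\cup\dots\cup J_n}B,\qquad Z_n=[B]_{r,J_n}^2+|S_n|^2,\qquad Z=\sum_nZ_n .
\]
By \eqref{var}, Lemma \ref{dyadic} applies on $J_n$ with $\mathfrak m(I)=CA^2|I|/\Delta$, $K=N$ and $\nu=1/2$. Using \eqref{var} for $S_n$ as well, we get
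\[
\mathbb EZ\lesssim\lambda^\eta N^{2\varepsilon}A^2\Delta^{-2}\le\lambda^{7\kappa-\eta}=\lambda^{-13\kappa}.
\]
Hence $Z\le\lambda^{-12\kappa}$ with probability $1-o(1)$, uniformly in $j$.

Assume this bound. Let $T_n$ be the propagator of $B$ from $Y$ to the right endpoint of $J_n$, with $T_0=\Id$ and $S_0=0$. Lemma \ref{young} gives
\[
T_n=\bigl(\Id+S_n-S_{n-1}+O(Z_n)\bigr)T_{n-1}.
\]
Since $|S_n||S_n-S_{n-1}|\le Z_n$, it follows that
\[
(\Id-S_n)T_n=\bigl(\Id+O(Z_n)\bigr)(\Id-S_{n-1})T_{n-1}.
\]
Thus $(\Id-S_n)T_n=\Id+O(Z)$ and $T_n=\Id+O(Z^{1/2})$. Applying Lemma \ref{young} once more inside each $J_n$, we see that the solution of \eqref{inter} is $(1,0)+O(\lambda^{-6\kappa})$ on the whole interval. If also $\xi_j=-1$, then
\[
|v(y)|\le e^{-\Gamma(y)}+O(\lambda^{-5\kappa})\le2e^{-\Gamma(y)},
\]
which implies \eqref{decay}.

Each index thus satisfies \eqref{decay} with probability at least $1/2-o(1)$. So with probability at least $1/3-o(1)$, at least $N/4$ indices satisfy it. This event meets the event \eqref{size}.
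\end{proof}

\subsection{The construction at one frequency}

Write $s_c=s(\sigma,\mu)>1/4$. If $\sigma>1/2$ and $\mu<1/2$, let $\beta\in(0,1)$ be given by \eqref{beta}. Otherwise let $\beta=0$, and note that then $2s_c=\min\{1,2-2\sigma\}$. In both cases
\begin{equation}\label{exps}
2s_c\le1-\frac\beta2,\qquad2s_c\le2-2\sigma+\beta(1-2\mu).
\end{equation}

\begin{lemma}\label{one}
Let $Y_0\ge1$, and let $p_0$ be real, smooth, even and supported in $\{1\le|y|\le Y_0\}$. Let $0\le s<s_c$ and $0<d<1$. There are a real even function $\tilde p\in C_c^\infty(\{|y|>Y_0\})$, a function $g\in C_c^\infty(\R)$ and a finite set $\mathcal T\subset(0,d)$ such that
\[
\|\tilde p\|_{\sigma,\mu}\le d,\qquad\|g\|_{H^s}\le d,
\]
and such that the operator $L$ associated with $p_0+\tilde p$ satisfies
\[
\Bigl|\Bigl\{x\in[0,1]:\max_{t\in\mathcal T}|e^{-itL}g(x)|>1/d\Bigr\}\Bigr|>\frac14 .
\]
If $\beta=0$, then $\tilde p$ is supported in $\{|y|\le Y_0+d\}$.
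\end{lemma}

\begin{proof}
Fix $0<\eta\le\min\{1/10,s_c-s\}$, and put $\kappa=\eta/20$, $K=\lceil10/\kappa\rceil$ and $\ell_0=d/(K+1)$. Constants may depend on these numbers and on $p_0$ and $Y_0$. For large $\lambda$, set
\[
\ell=\ell_0\lambda^\beta,\quad M=\lambda^{2s_c},\quad\Delta=\frac{\lambda^\eta}{\ell},\quad\tau=\ell\lambda^{-1-\eta},\quad h=\ell\lambda^{-1-\eta/2}.
\]
By \eqref{exps}, $M\le\lambda$ and $\ell M^2\le\lambda^2$.

\textbf{Step 1. The frequencies.} Let $k_1<\dots<k_N$ be the points of $[\lambda,\lambda+M]$ with
\begin{equation}\label{arith}
\tau k^2-hk\in2\pi\mathbb Z .
\end{equation}
The derivative $2\tau k-h$ lies between $1/\Delta$ and $4/\Delta$. So these points are $\Delta$-separated, and
\[
N\sim M/\Delta=M\ell\lambda^{-\eta}.
\]

\textbf{Step 2. The coefficient.} Let $\psi_j$ be the solution at the frequency $k_j$ with $\psi_j(0)=1$ and $\psi_j'(0)=0$. On $[-1,1]$ we have $x=y$ and $\psi_j=\cos k_jx$. Take $\tilde p=0$ on $[0,Y_0+\ell]$. By \eqref{ode}, $|z_j|\le\exp\|p_0'\|_{L^1}$ there.

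We define $\tilde p$ successively on the intervals $[Y_0+n\ell,Y_0+(n+1)\ell]$, $n=1,\dots,K$, by Lemma \ref{mirror}. On each interval we use only the indices which satisfied \eqref{decay} on all the earlier ones, together with the values which their solutions have reached. We take $\tilde p=0$ beyond $Y_1=Y_0+(K+1)\ell$, and extend $\tilde p$ evenly. We are left with a set $\mathcal S$ of at least $4^{-K}N$ indices. For $j\in\mathcal S$ the function $\psi_j$ is even, and
\begin{equation}\label{trap}
|z_j(y)|\lesssim1\quad\text{for all }y,\qquad|z_j(y)|\lesssim\lambda^{-10}\quad\text{for }|y|\ge Y_1 .
\end{equation}
The function $\tilde p$ is supported where $|y|\lesssim\lambda^\beta$. By \eqref{size}, interpolation and \eqref{exps},
\[
\|\tilde p\|_{\sigma,\mu}\lesssim\lambda^{\beta\mu}\lambda^{\sigma-1}(\log\lambda)^2\lambda^{-\eta/2}(M/\ell)^{1/2}\lesssim\lambda^{-\eta/2}(\log\lambda)^2=o(1).
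\]

\textbf{Step 3. The initial datum.} Let $\chi$ be a cutoff with bounded derivatives, equal to $1$ for $|y|\le Y_1$ and to $0$ for $|y|\ge Y_1+1$. Put $\phi_j=\chi\psi_j$ and $G=\sum_{j\in\mathcal S}\phi_j$. Since $a=1$ for $|y|\ge Y_1$, \eqref{trap} gives
\begin{equation}\label{quasi}
\|\phi_j\|_{L^2}^2\lesssim\ell,\qquad\|(L-k_j^2)\phi_j\|_{H^1}\lesssim\lambda^{-8},\qquad j\in\mathcal S.
\end{equation}
For $n\ne j$ we have $|k_n^2-k_j^2|\ge\lambda\Delta\ge1$. The symmetry of $L$ and \eqref{quasi} then give $|\langle\phi_n,\phi_j\rangle|\lesssim\lambda^{-7}$. As $N\le\lambda^2$, it follows that $\|G\|_{L^2}+\lambda^{-2}\|LG\|_{L^2}\lesssim(N\ell)^{1/2}$. Therefore
\begin{equation}\label{normG}
\|G\|_{H^s}\lesssim\lambda^s(N\ell)^{1/2}\sim N\lambda^{s-s_c+\eta/2}\le N\lambda^{-\eta/2}.
\end{equation}
The group $e^{-itL}$ is bounded on $H^1\subset L^\infty$. So Duhamel's formula and \eqref{quasi} yield
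\begin{equation}\label{evol}
e^{-itL}G(x)=\sum_{j\in\mathcal S}e^{-itk_j^2}\cos k_jx+O(1),\qquad0\le x,t\le1 .
\end{equation}

\textbf{Step 4. Refocusing.} Write $x\in(0,1]$ as $x=mh+x'$, with an integer $m\ge0$ and $0\le x'<h$. Put
\[
t(x)=m\tau+\frac{x'}{2\lambda},\qquad\text{so that}\qquad0<t(x)\lesssim\lambda^{-\eta/2}.
\]
By \eqref{arith},
\[
k_jx-t(x)k_j^2\equiv k_jx'-\frac{x'k_j^2}{2\lambda}=\frac{\lambda x'}{2}-\frac{x'(k_j-\lambda)^2}{2\lambda}\pmod{2\pi}.
\]
The last term is at most $hM^2/\lambda\le\lambda^{-\eta/2}$ in absolute value. Thus $e^{-it(x)k_j^2}=e^{i\lambda x'/2}e^{-ik_jx}+o(1)$, uniformly in $j$ and $x$. By \eqref{evol},
\[
|e^{-it(x)L}G(x)|\ge\Re\sum_{j\in\mathcal S}e^{-ik_jx}\cos k_jx-o(N)=\sum_{j\in\mathcal S}\cos^2k_jx-o(N).
\]
The last sum is at most $\#\mathcal S$, and its integral over $[0,1]$ is $(1/2+o(1))\#\mathcal S$. So it is at least $\#\mathcal S/4\gtrsim N$ on a set of measure at least $1/3-o(1)$.

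Take $g=N^{-1}\lambda^{\eta/4}G$. For large $\lambda$, \eqref{normG} gives $\|g\|_{H^s}\le d$, and we have $\sup_{0<t<d}|e^{-itL}g|>1/d$ on a subset of $[0,1]$ of measure greater than $1/4$. Since the solution is continuous, the same is true with the supremum taken over a sufficiently large finite set $\mathcal T$ of rational times.
\end{proof}

\subsection{Conclusion of the proof}

Let $0\le s_n\uparrow s_c$. Starting from $p_0=0$ and $Y_0=1$, we apply Lemma \ref{one} repeatedly. At step $n$ we use $s=s_n$, a number $d=d_n\le2^{-n-3}$, and the least $Y_0\ge1$ for which $p_{n-1}$ is supported in $[-Y_0,Y_0]$. This produces $p_n=p_{n-1}+\tilde p_n$, a function $g_n$ and a set $\mathcal T_n$. Let $a_n$ and $L_n$ be the corresponding coefficient and operator.

We have $\|p_n\|_{L^\infty}\le1/8$, and hence $1/2\le a_n\le2$. The new piece $\tilde p_n$ lies beyond the support of $p_{n-1}$, so it does not alter the change of variables there. Consequently
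\begin{equation}\label{close}
\|a_n-a_{n-1}\|_{L^\infty}\le Cd_n,\qquad\|g_n\|_{L^2}\le d_n,
\end{equation}
with an absolute constant $C$.

We impose two more conditions on $d_n$. First, since $g_1+\dots+g_{n-1}\in H^1$, there is a number $A_n$ such that
\[
|e^{-itL}(g_1+\dots+g_{n-1})|\le A_n
\]
for all $t$ and all coefficients with values in $[1/2,2]$. We require $1/d_n\ge A_n+n+1$. Second, we require
\begin{equation}\label{stable}
\sum_{t\in\mathcal T_m}\bigl\|e^{-itL_n}(g_m+\dots+g_n)-e^{-itL_m}g_m\bigr\|_{L^2}^2<\frac18\qquad\text{for all }m\le n .
\end{equation}
This is trivial for $m=n$. For $m<n$ it follows from the same condition at step $n-1$, by \eqref{cont} and \eqref{close}, once $d_n$ is small enough.

Let $p=\sum_n\tilde p_n$ and $f=\sum_ng_n$. Then $\|p\|_{\sigma,\mu}\le1/8$, so the associated coefficient $a$ belongs to $\mathcal A(\sigma,\mu)$, and $a_n\to a$ uniformly. If $\beta=0$, then $p$ is supported in $[-2,2]$ and $a-1$ has compact support. Moreover, $f\in H^s$ for every $s<s_c$.

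Let $n\to\infty$ in \eqref{stable}. By Chebyshev's inequality, outside a set of measure at most $1/8$ we have
\[
\max_{t\in\mathcal T_m}\Bigl|e^{-itL}\sum_{n\ge m}g_n-e^{-itL_m}g_m\Bigr|\le1 .
\]
Hence the set
\[
E_m=\Bigl\{x\in[0,1]:\max_{t\in\mathcal T_m}|e^{-itL}f(x)|\ge m\Bigr\}
\]
has measure at least $1/8$ for every $m$, and so does $\limsup_mE_m$. The sets $\mathcal T_m\subset(0,d_m)$ are finite, so their union can be arranged as a sequence tending to $0$. This proves Theorem \ref{nec}. \hfill$\Box$

\section{Appendix}

\subsection{Proof of Lemma \ref{young}}

Young's inequality \cite{Y} states that, for $r<2$, a continuous function $B$ and a $C^1$ function $T$ on an interval $I$ with left endpoint $y_I$,
\begin{equation}\label{LY}
\Bigl|\int_IB(y)\bigl(T(y)-T(y_I)\bigr)dy\Bigr|\le C_r[B]_{r,I}[T']_{r,I}.
\end{equation}
Let $T'=BT$ and $D=[T']_{r,J}$. Then $D$ is finite and $|T|\le1+D$ on $J$. For $I\subset J$ we have
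\[
\int_IT'=\Bigl(\int_IB\Bigr)T(y_I)+\int_IB\,(T-T(y_I)),
\]
and therefore $|\int_IT'|\le[B]_{r,I}(1+(1+C_r)D)$. The function $I\mapsto[B]_{r,I}^r$ is superadditive, so
\[
D\le[B]_{r,J}\bigl(1+(1+C_r)D\bigr).
\]
If $(1+C_r)[B]_{r,J}\le1/2$, this gives $D\le2[B]_{r,J}$. The lemma follows from \eqref{LY} with $I=J$. \hfill$\Box$

\subsection{Proof of Lemma \ref{dyadic}}

Let $\mathcal D_n$ be the partition of $J$ into $2^n$ equal intervals. Up to a null set, every subinterval of $J$ is a union of non-overlapping dyadic intervals, at most two from each $\mathcal D_n$. By the inequalities of Minkowski and H\"older,
\[
[B]_{r,J}\le2\sum_{n\ge0}\Bigl(\sum_{I\in\mathcal D_n}\Bigl|\int_IB\Bigr|^r\Bigr)^{1/r}\le2\sum_{n\ge0}2^{n\varepsilon}\Bigl(\sum_{I\in\mathcal D_n}\Bigl|\int_IB\Bigr|^2\Bigr)^{1/2}.
\]
Since $0<\varepsilon<\nu$, the $L^2(X)$ norm of the right hand side is at most
\[
2\,\mathfrak m(J)^{1/2}\sum_{n\ge0}2^{n\varepsilon}\min\{1,K2^{-n}\}^{\nu}\le C_{r,\nu}K^\varepsilon\mathfrak m(J)^{1/2}.
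\]
This proves the lemma. \hfill$\Box$

\end{document}
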